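\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\db}{\bar d}

\begin{document}

\noindent
{\Large Estimation of Ergodic Processes in the $\db$ Distance}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We describe estimators which, from one realization of an unknown ergodic process with a countable alphabet, converge almost surely to that process in the $\db$ distance whenever it belongs to a prescribed $\db$-separable class. No other class can be estimated. For an arbitrary class, the optimal asymptotic error equals the radius needed to cover it by countably many balls. The index set may be any countably infinite group. For the symmetric two state Markov chains on a regular tree, estimation is possible exactly up to the Kesten--Stigum threshold.
\end{abstract}

\section{Introduction}

An observer who sees more and more of a single realization of an unknown stationary and ergodic process would like, in the end, to know the process itself. The ergodic theorem supplies the finite dimensional distributions, but a model that matches the first few of them may behave quite differently from the truth over long stretches of time. The usual way to ask for more is Ornstein's $\db$ distance, the smallest fraction of symbols that must be changed to turn a typical realization of one process into a typical realization of the other. For a Markov chain one can estimate the order, cf. Csisz\'ar and Shields \cite{CsSh00} or, for countable alphabets, Morvai and Weiss \cite{MW05}, and then fit the transition probabilities. Ornstein and Weiss \cite{OW90} gave a single scheme which converges almost surely in $\db$ for every Bernoulli process, that is, for every stationary coding of an i.i.d. process. For rates under further assumptions see Talata \cite{Ta13}.

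Ornstein and Weiss also showed that no scheme works for all ergodic processes, and they described the Bernoulli class as being, in a certain sense, the largest possible. Indeed, a totally ergodic process which is not Bernoulli is not a $\db$ limit of Markov chains, so no choice of order and transition probabilities will reach it. This leaves open which classes can be estimated by other means. One obstruction is evident: a scheme has only countably many guesses at its disposal, so the class must be separable in $\db$.

We will show that this is the only obstruction. Nothing need be assumed about mixing, entropy or rates of convergence. For a class which is not separable we determine the optimal error exactly. If the observed process lies outside the class for which our scheme was built, the asymptotic error is at most twice its distance from the class, and the factor two cannot be improved. The method also yields an order estimator which tolerates errors in the data.

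Since Markov approximation is not used, the proof applies to random fields indexed by any countably infinite group. In particular one scheme estimates all factors of i.i.d. on a free group. To our knowledge the criterion is new already for time series, and no such scheme was known for a nonamenable group. On a tree, knowing the Markov order is no longer enough. We will see that the one parameter family of symmetric two state chains can be estimated below the Kesten--Stigum threshold and cannot be estimated above it.

The closest precedent for our distance estimator is the tracking theorem of McGoff and Nobel \cite{MN16}. They show that the loss of the best fitting orbit of a compact system converges to a minimum over joinings. We fit a prescribed measure instead, and impose approximate invariance as a constraint, which is what removes the need for amenability. Choosing a guess by matching estimated distances is an idea from density estimation, where Bousquet, Kane and Moran \cite{BKM19} found the optimal factor two. Taking the first acceptable candidate in a list goes back to Gold \cite{Gold67}. The sources for the tree example are given with its proof.

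\section{The Estimators}

\noindent
Let $G$ be a countably infinite group with identity $e$, and let ${\cal X}$ be a finite or countably infinite alphabet. The group acts on $\Omega={\cal X}^G$ by $(gx)_h=x_{hg}$. A {\it process} is an invariant probability measure on $\Omega$. A {\it joining} of two processes $\mu,\nu$ is an invariant probability measure on $\Omega\times\Omega$ with marginals $\mu$ and $\nu$. Put $\Gamma=\{(x,y):x_e\ne y_e\}$ and
$$
\db(\mu,\nu)=\min\{\lambda(\Gamma):\lambda \mbox{ is a joining of $\mu$ and $\nu$}\}.
$$
This is a metric. For a set ${\cal S}$ of processes write $\db(\mu,{\cal S})=\inf_{\nu\in{\cal S}}\db(\mu,\nu)$.

\smallskip
\noindent
At stage $n$ we see the restriction of a realization $x$ to a finite set $F_n$. We allow two cases. In the {\it time series case}, $G={\mathbb Z}$ and $F_n=\{0,\dots,n\}$. In the {\it general case}, the $F_n$ are any finite sets increasing to $G$. A {\it scheme} assigns to each $n$ and each element of ${\cal X}^{F_n}$ a process $\eta_n$, its guess. It is {\it consistent} for $\mu$ if $\db(\eta_n,\mu)\to0$ $\mu$-almost surely.

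\smallskip
\noindent
We first fix a way of averaging. In the time series case let $p_\ell$ be uniform on $\{\ell,\dots,2\ell-1\}$, and put $\epsilon_\ell(g)=|g|/\ell$. In the general case fix a probability vector $\kappa$ on $G$ with $\kappa(g)=\kappa(g^{-1})>0$ for all $g$. Let $p_\ell$ be a finitely supported probability vector with
$$
\Big\|p_\ell-{1\over\ell}\sum_{i=0}^{\ell-1}\kappa^{*i}\Big\|_1\le{1\over\ell},
\qquad\mbox{and put}\qquad
\epsilon_\ell(g)={2\over\sqrt{\ell\kappa(g)}}+{1\over\ell}.
$$
Write $A_\ell f=\sum_h p_\ell(h)\,f\circ h$. We will check in Lemma 1 that for every probability preserving action of $G$ and every measurable $f$ with values in $[0,1]$,
\begin{equation}\label{erg}
A_\ell f\to E(f|{\cal I})\quad\mbox{almost surely},
\end{equation}
where ${\cal I}$ is the $\sigma$-field of invariant sets, and
\begin{equation}\label{inv}
\|A_\ell(f\circ g-f)\|_2\le\epsilon_\ell(g)\quad\mbox{for all } g\in G.
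\end{equation}
Note that the rate in (\ref{inv}) does not depend on the action.

\smallskip
\noindent
Next we estimate the distance to one known process $\nu$, which need not be ergodic. List the elements of $G$ as $g_1,g_2,\dots$, the cylinder sets of $\Omega$ as $Z_1,Z_2,\dots$, and those of $\Omega\times\Omega$ as $C_1,C_2,\dots$. Choose $\ell_1<\ell_2<\dots$ so that for all $i\le j$,
\begin{equation}\label{choice}
\epsilon_{\ell_j}(g_i)\le2^{-j}
\quad\mbox{and}\quad
\|A_{\ell_j}1_{Z_i}-E_\nu(1_{Z_i}|{\cal I})\|_{L^2(\nu)}\le2^{-j}.
\end{equation}
For $x\in\Omega$ and any probability measure $q$ on $\Omega$ define a probability measure on $\Omega\times\Omega$ by
$$
\Lambda_j^{x,q}(C)=\sum_h p_{\ell_j}(h)\,q\{y:(hx,hy)\in C\}.
$$
Call $q$ {\it $j$-admissible} for $x$ if for all $i,i'\le j$,
\begin{eqnarray}
|\Lambda_j^{x,q}(g_{i'}^{-1}C_i)-\Lambda_j^{x,q}(C_i)|&\le&1/j,\label{adm1}\\
|\Lambda_j^{x,q}(\Omega\times Z_i)-\nu(Z_i)|&\le&1/j.\label{adm2}
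\end{eqnarray}
Let $\Delta_j(x)$ be the infimum of $\Lambda_j^{x,q}(\Gamma)$ over all such $q$, and $1$ if there is none. This is the value of a linear program which involves only finitely many coordinates of $x$. In the time series case we take $\ell_j$ so large that all these coordinates are nonnegative. Set $D_n^\nu=\Delta_j(x)$, where $j\le n$ is the largest index for which the coordinates involved lie in $F_n$, and $D_n^\nu=1$ if there is no such index.

\smallskip
\noindent
Finally, let ${\cal S}$ be a nonempty $\db$-separable set of processes, with a dense sequence $\nu_1,\nu_2,\dots$. Let $m_n$ be the largest $0\le m\le n$ for which some ergodic process $\eta$ satisfies
\begin{equation}\label{match}
|\db(\eta,\nu_i)-D_n^{\nu_i}|\le 1/m\quad\mbox{for all } 1\le i\le m,
\end{equation}
and let $\eta_n^{\cal S}$ be such a process. The data take countably many values, so there is no question of measurability. We make no claim of computational efficiency.

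\smallskip
\noindent
For a class ${\cal C}$ of processes, let $r({\cal C})$ be the infimum of those $r$ for which ${\cal C}$ can be covered by countably many $\db$-balls of radius $r$, centered at arbitrary processes. Thus $r({\cal C})=0$ if and only if ${\cal C}$ is separable.

\bigskip
\noindent
{\bf THEOREM 1.}
{\it Let ${\cal C}$ be any nonempty class of ergodic processes. There is a scheme consistent for every member of ${\cal C}$ if and only if ${\cal C}$ is $\db$-separable, and then $\eta_n^{\cal C}$ is such a scheme.

More generally, if $r>r({\cal C})$ then there is a scheme with
$$
\limsup_{n\to\infty}\db(\eta_n,\mu)\le r\quad\mbox{almost surely, for every }\mu\in{\cal C}.
$$
If $r<r({\cal C})$ then for every scheme there is a $\mu\in{\cal C}$ whose distance from each of its guesses exceeds $r$.}

\bigskip
\noindent
{\bf Application:}
Fix an ergodic action of $G$ on a standard probability space. Every measurable map $\phi$ from this space to ${\cal X}$ gives an ergodic process $(\phi(g\omega))_{g\in G}$. These maps form a separable space in the metric $P(\phi\ne\phi')$, and this metric dominates the $\db$ distance of the processes. So a known system seen through an unknown measurement can always be estimated. Taking an i.i.d. system gives the theorem of Ornstein and Weiss on every $G$. Since countable unions of separable classes are separable, one scheme can handle at the same time all codings of any countable list of further systems, for instance rotations, horocycle maps or non-Bernoulli $K$-systems. (For $G={\mathbb Z}$, every separable class of ergodic processes consists of codings of a single ergodic system, cf. \cite[Proposition 10.3]{ADKL26}.)

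\bigskip
\noindent
The next theorem describes what happens when the process is not in the class.

\bigskip
\noindent
{\bf THEOREM 2.}
{\it Let ${\cal S}$ be separable and let $\mu$ be any ergodic process. Then almost surely
\begin{equation}\label{all}
\db(\eta_n^{\cal S},\nu)\to\db(\mu,\nu)\quad\mbox{for all }\nu\in{\cal S},
\end{equation}
and consequently
$$
\limsup_{n\to\infty}\db(\eta_n^{\cal S},\mu)\le2\,\db(\mu,{\cal S}).
$$
The factor $2$ is best possible. Indeed, consider binary time series and let ${\cal S}$ be the class of mixing Markov chains of finite order. For every scheme consistent on ${\cal S}$ and every $0<r<1/2$, there is an ergodic $\mu$ with $\db(\mu,{\cal S})\le r$ and $\limsup_n\db(\eta_n,\mu)\ge2r(1-r)$ almost surely.}

\bigskip
\noindent
{\bf Application:}
Suppose that we observe two ergodic processes $\mu$ and $\mu'$, of which only $\mu'$ is known to lie in ${\cal S}$. By (\ref{all}), the distance between the two guesses converges almost surely to $\db(\mu,\mu')$. In \cite{OW90} this distance is estimated when both processes are Bernoulli. Even then one cannot decide whether it is zero, cf. Ryabko \cite{Ry10}.

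\bigskip
\noindent
An arbitrarily small amount of noise can make the order of a Markov chain infinite. The following version of order estimation allows for this. Let ${\cal M}_k$ be the set of stationary Markov chains of order at most $k$.

\bigskip
\noindent
{\bf THEOREM 3.}
{\it For time series with a finite alphabet there are statistics $D_n^k$ which converge almost surely to $\db(\mu,{\cal M}_k)$ for every ergodic $\mu$. Given $\epsilon>0$, let $\chi_n$ be the smallest $k<n$ with $D_n^k\le\epsilon$, and $n$ if there is none. Suppose that $\epsilon$ is not one of the numbers $\db(\mu,{\cal M}_k)$. Then almost surely $\chi_n$ converges to the smallest $k$ with $\db(\mu,{\cal M}_k)<\epsilon$, and to infinity if there is no such $k$.}

\bigskip
\noindent
Now let $b\ge2$ and let $G$ be the free product of $b+1$ groups of order two. Joining $h$ to $sh$ for each generator $s$ makes $G$ a regular tree of degree $b+1$. For $0\le\theta<1$ let $\mu_\theta$ be the Markov chain on this tree with states $\pm1$ and uniform marginals, in which neighbors agree with probability $(1+\theta)/2$. This is the free Ising model. It is mixing, hence ergodic. Its order is known, and $\theta$ can be estimated by counting agreements.

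\bigskip
\noindent
{\bf THEOREM 4.}
{\it Let $\Theta\subset[0,1)$. There is a scheme consistent for all $\mu_\theta$, $\theta\in\Theta$, if and only if at most countably many points of $\Theta$ exceed $b^{-1/2}$. In fact, given any scheme, for all but countably many $\theta>b^{-1/2}$ each of its guesses $\eta$ satisfies}
$$
\db(\eta,\mu_\theta)\ge{1\over4}\Big(1-{1\over b\theta^2}\Big).
$$

\section{Proof of the Theorems}

\noindent
{\bf Lemma 1.} {\it The averages $A_\ell$ satisfy (\ref{erg}) and (\ref{inv}).}

\medskip
\noindent
{\bf Proof:}
In the time series case (\ref{erg}) follows from Birkhoff's theorem, and (\ref{inv}) holds pointwise by cancellation.

In the general case let $Tf=\sum_g\kappa(g)f\circ g$ and $B_\ell=\ell^{-1}\sum_{i<\ell}T^i$. The operator $T$ is a positive contraction of $L^1$ and $L^\infty$, and it is self-adjoint on $L^2$. We have the standard identity
\begin{equation}\label{dir}
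\sum_g\kappa(g)\|u\circ g-u\|_2^2=2\langle u-Tu,u\rangle .
\end{equation}
It shows that the functions in $L^2$ fixed by $T$ are exactly the invariant ones. Hence the Hopf--Dunford--Schwartz ergodic theorem (cf. Krengel \cite{Kr85}) gives $B_\ell f\to E(f|{\cal I})$ almost surely.

Take $u=B_\ell v$ with $\|v\|_2\le1$. Then $u-Tu=(v-T^\ell v)/\ell$, so (\ref{dir}) gives $\kappa(g)\|u\circ g^{-1}-u\|_2^2\le4/\ell$. Thus the operator $v\mapsto(B_\ell v)\circ g^{-1}-B_\ell v$ has norm at most $2/\sqrt{\ell\kappa(g)}$. So does its adjoint, which is $f\mapsto B_\ell(f\circ g-f)$. Since $|A_\ell u-B_\ell u|\le\sup|u|/\ell$, both assertions follow.

\bigskip
\noindent
{\bf Lemma 2.} {\it For every process $\nu$ and every ergodic process $\mu$, we have $D_n^\nu\to\db(\mu,\nu)$ $\mu$-almost surely.}

\medskip
\noindent
{\bf Proof:}
The index $j$ used in $D_n^\nu$ is nonrandom and tends to infinity. So it suffices to show that $\Delta_j(x)\to\db(\mu,\nu)$ almost surely.

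We begin with the upper bound. Let $\lambda$ be an optimal joining of $\mu$ and $\nu$, and let $q_x$ be the conditional law of $y$ given $x$. Write $\Lambda_j=\Lambda_j^{x,q_x}$. For a Borel set $C$ let $f_C(x)=\lambda(C|x)$. Since $\lambda$ is invariant, $f_{g^{-1}C}=f_C\circ g$ almost surely, and therefore
$$
\Lambda_j(C)=E_\lambda(A_{\ell_j}1_C|x)=A_{\ell_j}f_C(x).
$$
By (\ref{inv}) and (\ref{choice}), the left side of (\ref{adm1}) has $L^2(\mu)$ norm at most $2^{-j}$.

To treat (\ref{adm2}), let $u_i(y)=E_\nu(1_{Z_i}|{\cal I})$. The function $E_\lambda(u_i(y)|x)$ is invariant. As $\mu$ is ergodic, it equals the constant $\nu(Z_i)$. Hence
$$
\Lambda_j(\Omega\times Z_i)-\nu(Z_i)=E_\lambda\big(A_{\ell_j}1_{Z_i}(y)-u_i(y)\,\big|\,x\big),
$$
and by (\ref{choice}) this too has norm at most $2^{-j}$. Chebyshev's inequality now gives
$$
\mu\{x: q_x\mbox{ is not $j$-admissible for }x\}\le(j^2+j)j^24^{-j}.
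$$
By the Borel--Cantelli Lemma, almost surely $q_x$ is $j$-admissible for all large $j$. Using (\ref{erg}) we obtain
$$
\limsup_{j\to\infty}\Delta_j(x)\le\lim_{j\to\infty}A_{\ell_j}f_\Gamma(x)=\lambda(\Gamma)=\db(\mu,\nu)
\quad\mbox{almost surely.}
$$

For the lower bound, fix an $x$ which has $j$-admissible measures for all large $j$ and satisfies $A_\ell1_{Z_i}(x)\to\mu(Z_i)$ for all $i$. Almost every $x$ is of this kind. Choose $j$-admissible $q_j$ with $\Lambda_j^{x,q_j}(\Gamma)\le\Delta_j(x)+1/j$. The first marginals of $\Lambda_j^{x,q_j}$ converge to $\mu$ on all cylinders. By (\ref{adm2}), the second marginals converge to $\nu$ on all cylinders. The distributions of each single coordinate are therefore tight, and so the sequence $\Lambda_j^{x,q_j}$ is tight.

Pass to a subsequence along which $\Delta_j(x)$ tends to its lower limit and these measures converge weakly to some $\lambda'$. The cylinders and $\Gamma$ are both open and closed. Thus $\lambda'$ has marginals $\mu$ and $\nu$, it is invariant by (\ref{adm1}), and
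$$
\liminf_{j\to\infty}\Delta_j(x)=\lambda'(\Gamma)\ge\db(\mu,\nu).
$$
This proves the lemma.

\bigskip
\noindent
{\bf Proof of Theorem 1:}
We first establish (\ref{all}). Let $\mu$ be ergodic. By Lemma 2, almost surely $D_n^{\nu_i}\to\db(\mu,\nu_i)$ for all $i$. On this event, for each fixed $m$, the process $\eta=\mu$ satisfies (\ref{match}) for all large $n$. Hence $m_n\to\infty$, and (\ref{match}) shows that $\db(\eta_n^{\cal S},\nu_i)\to\db(\mu,\nu_i)$ for every $i$. Density and the triangle inequality extend this to all $\nu\in{\cal S}$, which is (\ref{all}). Taking ${\cal S}={\cal C}$ and $\nu=\mu$, we see that $\eta_n^{\cal C}$ is consistent on any separable class ${\cal C}$.

Now let $r>r({\cal C})$. There are processes $\nu_1,\nu_2,\dots$ such that every $\mu\in{\cal C}$ has $\db(\mu,\nu_i)<r$ for some $i$. Let $\eta_n$ be the first $\nu_i$ with $i\le n$ and $D_n^{\nu_i}<r$, and $\nu_1$ if there is none. Fix $\mu\in{\cal C}$ and an index $i_0$ with $\db(\mu,\nu_{i_0})<r$. By Lemma 2, almost surely for all large $n$ we have $D_n^{\nu_{i_0}}<r$, and also $D_n^{\nu_i}>r$ for each of the finitely many $i<i_0$ with $\db(\mu,\nu_i)>r$. For such $n$ we get $\db(\eta_n,\mu)\le r$.

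Finally, any scheme has only countably many guesses, because each ${\cal X}^{F_n}$ is countable. If $r<r({\cal C})$, the closed balls of radius $r$ around them do not cover ${\cal C}$. This is the last assertion, and it also shows that separability is necessary. The proof of Theorem 1 is complete.

\bigskip
\noindent
{\bf Proof of Theorem 2:}
We have proved (\ref{all}). It gives
$$
\limsup_{n\to\infty}\db(\eta_n^{\cal S},\mu)\le\lim_{n\to\infty}\db(\eta_n^{\cal S},\nu)+\db(\nu,\mu)=2\,\db(\mu,\nu)
$$
for every $\nu\in{\cal S}$, and the upper bound follows.

For sharpness we use two classical facts (cf. Glasner \cite{Gl03}). Mixing finite state Markov chains are factors of i.i.d. processes, so ${\cal S}$ is separable. The only joining of a factor of an i.i.d. process with an ergodic process of entropy zero is the product measure.

Let ${\cal K}$ be the weakly compact set of stationary binary processes with $P(x_0=1)=r$. The set ${\cal S}\cap{\cal K}$ is weakly dense in ${\cal K}$. To see this, mix a given member of ${\cal K}$ with a small multiple of the i.i.d. process in ${\cal K}$, and take a canonical Markov approximation of high order. It follows that the ergodic members of ${\cal K}$, which form a $G_\delta$ set, are dense.

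The members of entropy zero form a $G_\delta$ set as well, since entropy is upper semicontinuous. They are also dense: draw a long block from the given process and repeat it periodically with a uniform random phase.

Let $H_{n,m}$ be the event that $\db(\eta_n,{\cal S}\cap{\cal K})<1/m$. It depends only on $x_0,\dots,x_n$, so
$$
U_m=\{\mu\in{\cal K}:\mu(H_{n,m})>1-2^{-m}\mbox{ for some }n\ge m\}
$$
is open in ${\cal K}$. By consistency it contains ${\cal S}\cap{\cal K}$, so it is dense. Baire's theorem provides an ergodic $\mu$ of entropy zero which lies in every $U_m$. Its distance from every member of ${\cal S}\cap{\cal K}$ is exactly $2r(1-r)$, since the only joining is the product. By the Borel--Cantelli Lemma, $\limsup_n\db(\eta_n,\mu)\ge2r(1-r)$ almost surely. On the other hand, $\mu$ is at distance $r$ from the process which is identically zero, so $\db(\mu,{\cal S})\le r$.

A scheme satisfying the upper bound with a factor $c$ is consistent on ${\cal S}$. Hence $c\ge2(1-r)$ for all $r$, that is, $c\ge2$. The proof of Theorem 2 is complete.

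\bigskip
\noindent
{\bf Proof of Theorem 3:}
The set ${\cal M}_k$ is weakly compact, being defined by the identities $\nu(uwv)\nu(w)=\nu(uw)\nu(wv)$ for words $w$ of length $k$. It contains the ergodic components of its members. Its closed convex hull $L$ therefore consists exactly of the processes almost all of whose ergodic components are in ${\cal M}_k$. In particular, if a mixture of processes lies in $L$, then almost all the processes being mixed lie in $L$.

For a probability measure $\alpha$ on $\Omega$ put
$$
\rho_j(\alpha)=\min_{\nu\in L}\max_{i\le j}|\alpha(Z_i)-\nu(Z_i)|.
$$
These functions are convex and weakly continuous, they increase with $j$, and they all vanish at $\alpha$ only if $\alpha\in L$. Let $\pi_\ell(y)=\sum_hp_\ell(h)\delta_{hy}$. We claim that for every $j$,
\begin{equation}\label{unif}
\lim_{\ell\to\infty}\ \sup_{\nu\in L}E_\nu\,\rho_j(\pi_\ell(y))=0.
\end{equation}
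Otherwise there are $\nu_\ell\in L$ for which the expectation stays bounded away from zero along a subsequence. We may assume that the laws of $\pi_\ell(y)$ under $\nu_\ell$ converge to a law $\Pi$ on the compact space of probability measures on $\Omega$. This law is carried by invariant measures, and its barycenter is $\lim\nu_\ell\in L$. Hence $\Pi(L)=1$ and $\int\rho_j\,d\Pi=0$, a contradiction.

Define $D_n^k$ like $D_n^\nu$, with two changes. Replace the second condition in (\ref{choice}) by the requirement that the supremum in (\ref{unif}) be at most $2^{-j}$ at $\ell=\ell_j$. Replace (\ref{adm2}) by the requirement that the second marginal $\alpha$ of $\Lambda_j^{x,q}$ satisfy $\rho_j(\alpha)\le1/j$.

We follow the proof of Lemma 2. Let $\lambda$ be an optimal joining of $\mu$ with some $\nu\in{\cal M}_k$. The second marginal of $\Lambda_j^{x,q_x}$ is $E_\lambda(\pi_{\ell_j}(y)|x)$. By the inequalities of Jensen and Markov, the new condition fails with probability at most $j2^{-j}$. As before, $\limsup_nD_n^k\le\db(\mu,\nu)$ almost surely, and we let $\nu$ run through a minimizing sequence.

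In the lower bound, the limit $\lambda'$ is now a joining of $\mu$ with a member of $L$. Almost every ergodic component of $\lambda'$ is a joining of $\mu$ with a member of ${\cal M}_k$, so $\lambda'(\Gamma)\ge\db(\mu,{\cal M}_k)$. Thus $D_n^k\to\db(\mu,{\cal M}_k)$ almost surely for every $k$. The assertion about $\chi_n$ is an immediate consequence. The proof of Theorem 3 is complete.

\bigskip
\noindent
For Theorem 4 we need one more lemma. Lyons \cite{Ly17} asked for which $\theta$ the chain $\mu_\theta$ is a factor of i.i.d. Nam, Sly and Zhang \cite{NSZ22} proved that it is one for large $b$ and $\theta\le c\,b^{-1/2}$, with an absolute constant $c>0$. We use their stochastic equation, together with a variance estimate which reaches every $\theta<b^{-1/2}$. The lemma is included because we need this full range, and we claim no priority for it.

\bigskip
\noindent
{\bf Lemma 3.} {\it If $b\theta^2<1$ then $\mu_\theta$ is a factor of an i.i.d. process.}

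\medskip
\noindent
{\bf Proof:}
Let $K(u,v)=\theta^{d(u,v)}$, where $d$ is the distance in the tree. This kernel defines a bounded operator on $\ell^2(G)$. Indeed, fix an end of the tree and let $Rf(v)$ be the value of $f$ at the neighbor of $v$ in the direction of that end. Then $\|R\|=\sqrt b$, and summing over the common ancestors of $u$ and $v$ gives
$$
K=(1-\theta^2)\sum_{i,i'\ge0}\theta^{i+i'}R^i(R^*)^{i'},
$$
which converges in norm.

Let $\sigma$ have law $\mu_\theta$, and let $B(v)$, $v\in G$, be independent standard Brownian motions, independent of $\sigma$. Put $Y_t(v)=t\sigma_v+B_t(v)$. Let $V_n$ be the ball of radius $n$ about $e$. For $z\in{\mathbb R}^{V_n}$ and $v\in V_n$, let $\psi_v^n(z)$ be the mean of $\sigma_v$ under the law of $(\sigma_u)_{u\in V_n}$ tilted by $\exp\sum_uz_u\sigma_u$. By Bayes' formula, $\psi_v^n(Y_t)$ is the conditional expectation of $\sigma_v$ given the paths $Y(u)$, $u\in V_n$, up to time $t$. The innovations
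$$
W_t^n(v)=Y_t(v)-\int_0^t\psi_v^n(Y_s)\,ds,\qquad v\in V_n,
$$
are therefore continuous martingales in the filtration of these paths. They have the same quadratic covariations as the $B(v)$, so by L\'evy's theorem they are independent standard Brownian motions.

By martingale convergence, $\psi_v^n(Y_s)$ tends to the conditional expectation of $\sigma_v$ given all the paths up to time $s$. Let $W(v)$ be defined like $W^n(v)$, with this limit as integrand. Fix $t$ and let $\|\cdot\|$ denote the supremum norm on $[0,t]$. Bounded convergence gives
\begin{equation}\label{innov}
E\|W^n(v)-W(v)\|^2\to0.
\end{equation}
Hence the $W(v)$ are independent standard Brownian motions. The limiting conditional expectation does not refer to the root, so the joint law of $(\sigma,W)$ is invariant. It remains to show that $\sigma_e$ is a function of $W$.

The derivative $\partial\psi_v^n/\partial z_u$ is the covariance of $\sigma_u$ and $\sigma_v$ under the tilted law, which is an Ising model with external fields on a finite tree. Write $\theta=\tanh\beta$. Under this law, the conditional mean of a spin given a neighboring spin is an affine function whose slope, for some real $h$, is
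$$
{\tanh(h+\beta)-\tanh(h-\beta)\over2}={\sinh2\beta\over\cosh2h+\cosh2\beta}\in[0,\theta].
$$
By the Markov property these slopes multiply along a path. Thus $0\le\partial\psi_v^n/\partial z_u\le K(u,v)$.

It follows that the equation $y_s=w_s+\int_0^s\psi^n(y_{s'})\,ds'$ in ${\mathbb R}^{V_n}$ has a unique solution for every continuous $w$. Write $f_n(w)=y_t(e)$, so that $Y_t(e)=f_n(W^n)$. Since $K$ has nonnegative entries, Gronwall's iteration, applied coordinatewise, gives
\begin{equation}\label{lip}
|f_n(w)-f_n(w')|\le\sum_{u\in V_n}a_u\|w(u)-w'(u)\|,\qquad a_u=\exp(tK)(e,u).
\end{equation}
The numbers $a_u$ do not depend on $n$, and $\sum_ua_u^2<\infty$ because $K$ is bounded on $\ell^2(G)$.

For $m<n$ let $f_{n,m}$ be obtained from $f_n$ by integrating out the paths at vertices outside $V_m$ with respect to Wiener measure. The Efron--Stein inequality \cite{St86} bounds the variance of a function of independent variables by half the sum of the mean square changes caused by resampling one variable. We apply it conditionally on the paths in $V_m$ and use (\ref{lip}) to get
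$$
E\big(Y_t(e)-f_{n,m}(W^n)\big)^2\le c_t\sum_{u\notin V_m}a_u^2,
$$
where $c_t$ depends only on $t$. Also, by (\ref{lip}) and (\ref{innov}),
$$
|f_{n,m}(W^n)-f_{n,m}(W)|\le\sum_{u\in V_m}a_u\|W^n(u)-W(u)\|\to0
$$
in $L^2$ as $n\to\infty$ with $m$ fixed. Letting first $n$ and then $m$ tend to infinity, we see that $Y_t(e)$ is an $L^2$ limit of functions of $W$. Hence it is a function of $W$, and so is $\sigma_e=\lim_{t\to\infty}Y_t(e)/t$. This proves the lemma.

\bigskip
\noindent
{\bf Proof of Theorem 4:}
By Lemma 3 and the application following Theorem 1, the chains with $\theta<b^{-1/2}$ form a separable class. Adding countably many processes preserves separability, so Theorem 1 gives the sufficiency.

For the converse we use the second moment bound of Kesten and Stigum \cite{KS66}. Its use as an obstruction to $\db$ approximation by factors of i.i.d. appears in Lyons \cite{Ly17}, and related spectral arguments in Backhausz and Vir\'ag \cite{BV17}. Let $b\theta^2>1$. The sphere of radius $n\ge1$ about $e$ has $N_n=(b+1)b^{n-1}$ vertices. Put
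$$
\xi_n(x)={1\over N_n\theta^n}\sum_{d(e,h)=n}x_h .
$$
Under $\mu_\theta$ we have $E(x_ux_v)=\theta^{d(u,v)}$, so $E(x_e\xi_n)=1$. A vertex of the sphere is at distance $2i$ from at most $b^i$ of its vertices, and $N_n\ge b^n$. Therefore
$$
E\xi_n^2\le\sum_{i=0}^n(b\theta^2)^{i-n}\le\Big(1-{1\over b\theta^2}\Big)^{-1}.
$$
Let $Qf=\sum_sf\circ s$, the sum being over the $b+1$ generators. For $n\ge2$,
$$
Q\xi_n=b\theta\,\xi_{n+1}+\theta^{-1}\xi_{n-1}.
$$
Let $\xi$ be a weak limit point in $L^2(\mu_\theta)$ of the Ces\`aro means of the $\xi_n$. Then
$$
Q\xi=(b\theta+\theta^{-1})\xi,\qquad E(x_e\xi)=1,\qquad E\xi^2\le\Big(1-{1\over b\theta^2}\Big)^{-1}.
$$

For any process $\eta$, the operator $Q$ is self-adjoint on the separable space $L^2(\eta)$, so it has only countably many eigenvalues there. A scheme has countably many guesses, and $b\theta+\theta^{-1}$ is strictly increasing for $\theta>b^{-1/2}$. Thus, for all but countably many such $\theta$, this number is not an eigenvalue for any guess $\eta$.

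Fix such a $\theta$, a guess $\eta$ and a joining $\lambda$ of $\mu_\theta$ and $\eta$. Conditional expectation given $y$ commutes with $Q$, so $E_\lambda(\xi(x)|y)$ must vanish. By the Cauchy--Schwarz inequality,
$$
1=E_\lambda\big((x_e-y_e)\xi(x)\big)\le2\sqrt{\lambda(\Gamma)}\,\Big(1-{1\over b\theta^2}\Big)^{-1/2}.
$$
This is the stated lower bound on $\db(\eta,\mu_\theta)$. It rules out consistency on any uncountable set of parameters above $b^{-1/2}$. The proof of Theorem 4 is complete.

\begin{thebibliography}{00}

\bibitem{ADKL26}
J. Aaronson, A. I. Danilenko, J. Ku{\l}aga-Przymus and M. Lema\'nczyk,
``Unveiling universality, enclosedness, and orthogonality in dynamics,''
arXiv:2604.21392, 2026.

\bibitem{BV17}
\'A. Backhausz and B. Vir\'ag,
``Spectral measures of factor of i.i.d. processes on vertex-transitive graphs,''
{\it Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, vol. 53, pp. 2260--2278, 2017.

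\bibitem{BKM19}
O. Bousquet, D. Kane and S. Moran,
``The optimal approximation factor in density estimation,''
{\it Proceedings of the 32nd Conference on Learning Theory}, 2019.

\bibitem{CsSh00}
I. Csisz\'ar and P. Shields,
``The consistency of the BIC Markov order estimator,''
{\it Annals of Statistics}, vol. 28, pp. 1601--1619, 2000.

\bibitem{Gl03}
E. Glasner,
{\it Ergodic Theory via Joinings.} American Mathematical Society, Providence, 2003.

\bibitem{Gold67}
E. M. Gold,
``Language identification in the limit,''
{\it Information and Control}, vol. 10, pp. 447--474, 1967.

\bibitem{KS66}
H. Kesten and B. P. Stigum,
``Additional limit theorems for indecomposable multidimensional Galton--Watson processes,''
{\it Annals of Mathematical Statistics}, vol. 37, pp. 1463--1481, 1966.

\bibitem{Kr85}
U. Krengel,
{\it Ergodic Theorems.} De Gruyter, Berlin, 1985.

\bibitem{Ly17}
R. Lyons,
``Factors of IID on trees,''
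{\it Combinatorics, Probability and Computing}, vol. 26, pp. 285--300, 2017.

\bibitem{MN16}
K. McGoff and A. B. Nobel,
``Variational analysis of inference from dynamical systems,''
arXiv:1601.05033, 2016.

\bibitem{MW05}
G. Morvai and B. Weiss,
``Order estimation of Markov chains,''
{\it IEEE Transactions on Information Theory}, vol. 51, pp. 1496--1497, 2005.

\bibitem{NSZ22}
D. Nam, A. Sly and L. Zhang,
``Ising model on trees and factors of IID,''
{\it Communications in Mathematical Physics}, vol. 389, pp. 1009--1046, 2022.

\bibitem{OW90}
D. S. Ornstein and B. Weiss,
``How sampling reveals a process,''
{\it The Annals of Probability}, vol. 18, pp. 905--930, 1990.

\bibitem{Ry10}
D. Ryabko,
``Discrimination between $B$-processes is impossible,''
{\it Journal of Theoretical Probability}, vol. 23, pp. 565--575, 2010.

\bibitem{St86}
J. M. Steele,
``An Efron--Stein inequality for nonsymmetric statistics,''
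{\it Annals of Statistics}, vol. 14, pp. 753--758, 1986.

\bibitem{Ta13}
Zs. Talata,
``Divergence rates of Markov order estimators and their application to statistical estimation of stationary ergodic processes,''
{\it Bernoulli}, vol. 19, pp. 846--885, 2013.

\end{thebibliography}
\end{document}
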